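\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Asymptotics of Green and Neumann Functions\\ in Periodic Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the error in the first-order expansions of the Green and Neumann functions, and of their derivatives, for elliptic systems with H\"older continuous periodic coefficients. The error is $O(\e\ln(1/\e))$ in $C^{2,\lambda}$ domains, $o(\e\ln(1/\e))$ in $C^\infty$ domains, and $O(\e)$ in domains of finite type, which include uniformly convex and real-analytic domains. The first two rates cannot be improved, even for a smooth scalar equation in a convex domain.
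\end{abstract}

\section{Introduction}

Kenig, Lin and Shen \cite{KLS} obtained asymptotic expansions for the Green and Neumann functions of the operators
\[
\cL_\e=-\operatorname{div}\big(A(x/\e)\nabla\big),\qquad 0<\e<1 .
\]
All but one of their error bounds lose a logarithm or a small power of $\e$. The aim of this paper is to decide which of these losses are real.

The operator acts on $\R^m$-valued functions in $\R^d$, $d\ge3$. We regard $A=(a_{ij}^{\alpha\beta})$ as a real $dm\times dm$ matrix, not necessarily symmetric. We require, for some $\mu>0$, $\tau\geq 0$ and $\lambda\in(0,1)$, that
\begin{equation}\label{A}
\begin{gathered}
A(y)\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A(y)|\le\mu^{-1},\qquad |A(x)-A(y)|\le\tau|x-y|^\lambda,\\
A(y+z)=A(y)\quad\text{for }z\in\Z^d .
\end{gathered}
\end{equation}
The homogenized operator is $\cL_0=-\operatorname{div}(\hat A\nabla)$. For $\e\ge0$, let $G_\e$ and $N_\e$ be the Green and Neumann functions of $\cL_\e$ in a bounded domain $\Omega$. As in \cite{KLS}, $N_\e(\cdot,y)$ has conormal derivative $-|\partial\Omega|^{-1}I$ and mean zero on $\partial\Omega$.

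Let $P$ be the $m\times dm$ matrix of linear functions with $P(0)=0$ and $\nabla P=I$. The Dirichlet and Neumann correctors solve $\cL_\e\Phi_\e=\cL_\e\Psi_\e=0$ in $\Omega$ with
\[
\Phi_\e=P,\qquad \frac{\partial\Psi_\e}{\partial\nu_\e}=\frac{\partial P}{\partial\nu_0}\quad\text{on }\partial\Omega,\qquad\int_{\partial\Omega}(\Psi_\e-P)=0 .
\]
We treat the two boundary conditions together. Thus $(K_\e,X_\e)$ stands for either $(G_\e,\Phi_\e)$ or $(N_\e,\Psi_\e)$. We put $M_\e=\nabla X_\e$, and a star marks the corresponding object for the adjoint operator. The four remainders are
\begin{align*}
R_\e^{00}(x,y)&=K_\e(x,y)-K_0(x,y),\\
R_\e^{10}(x,y)&=\nabla_xK_\e(x,y)-M_\e(x)\nabla_xK_0(x,y),\\
R_\e^{01}(x,y)&=\nabla_yK_\e(x,y)-\nabla_yK_0(x,y)M_\e^*(y)^T,\\
R_\e^{11}(x,y)&=\nabla_x\nabla_yK_\e(x,y)-M_\e(x)\nabla_x\nabla_yK_0(x,y)M^*_\e(y)^T .
\end{align*}

With $r=|x-y|$, the results of \cite{KLS} bound $r^{d-1+a+b}|R_\e^{ab}|$ by a constant times
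\begin{equation}\label{old}
\begin{cases}
\e &\text{for }G_\e,\ a+b=0,\\
\e\ln(\e^{-1}r+2)&\text{for }G_\e,\ a+b\ge1,\ \text{ and for }N_\e,\ a+b=0,\\
\e^tr^{1-t}\ln(\e^{-1}\operatorname{diam}\Omega+2)&\text{for }N_\e,\ a+b\ge1,\ \text{ with any }t\in(0,1).
\end{cases}
\end{equation}
There $\Omega$ is $C^{1,1}$, $C^{2,\eta}$ or $C^{3,\eta}$ according as $a+b=0$, $1$ or $2$. The symmetry of $A$ assumed in \cite{KLS} for $N_\e$ became unnecessary after \cite{AS}; see \cite[Section 2]{SZ1} and \cite{Shen}. To our knowledge the rates \eqref{old} have not been improved since. The same logarithm appears in the recent parabolic version \cite{Wang}.

We now state our results. Write $\delta(x)=\dist(x,\partial\Omega)$.

\begin{thm}\label{thmA}
Let $A$ satisfy \eqref{A} and let $\Omega$ be a bounded $C^{2,\lambda}$ domain. Then, for both boundary conditions, all $a,b\in\{0,1\}$ and all distinct $x,y\in\overline\Omega$,
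\begin{equation}\label{estA}
|R_\e^{ab}(x,y)|\le\frac{C\e}{|x-y|^{d-1+a+b}}\,
\ln\Big(2+\frac{|x-y|}{\e+\min\{\delta(x),\delta(y)\}}\Big),
\end{equation}
where $C=C(d,m,\mu,\tau,\lambda,\Omega)$.
\end{thm}

Near $z\in\partial\Omega$, write $\partial\Omega$ as the graph of a function $\psi_z$ over the tangent plane at $z$. We say that $\Omega$ is of \emph{finite type} if, for some $k\ge2$, $\partial\Omega$ is $C^k$ and $\sum_{j=2}^k|\nabla^j\psi_z(0)|>0$ for every $z$. The case $k=2$ asks for one nonzero principal curvature at each point. Every bounded real-analytic domain is of finite type, because a compact analytic hypersurface contains no open piece of a hyperplane.

\begin{thm}\label{thmB}
Let $A$ and $\Omega$ be as in Theorem \ref{thmA}.

{\rm(i)} If $\Omega$ is of finite type, then for both boundary conditions, all $a,b\in\{0,1\}$ and all distinct $x,y\in\overline\Omega$,
\begin{equation}\label{estB}
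|R_\e^{ab}(x,y)|\le\frac{C\e}{|x-y|^{d-1+a+b}},\qquad\text{and}\qquad\|\Psi_\e-P\|_{L^\infty(\Omega)}\le C\e,
\end{equation}
where $C=C(d,m,\mu,\tau,\lambda,\Omega)$.

{\rm(ii)} If $\Omega$ is any bounded $C^\infty$ domain, then \eqref{estB} holds with $C$ replaced by a quantity that is $o(\ln(1/\e))$ as $\e\to0$, uniformly in $x$ and $y$.
\end{thm}

Some geometric condition is needed in (i). Let $m=1$, $\beta(t)=(4\pi)^{-1}\cos2\pi t$, and
\begin{equation}\label{laminate}
A(y)=\diag\Big(1+\beta'(y_d),\,1,\dots,1,\,\frac1{1+\beta'(y_d)}\Big).
\end{equation}

\begin{thm}\label{thmC}
Let $A$ be given by \eqref{laminate}. Let $\psi$ be a convex function that vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$, and define $\rho_\e$ by $\psi(\rho_\e)=\e$. Let $\Omega$ be a bounded $C^{2,\lambda}$ domain that coincides near $0$ with $\{x_d>\psi(x_1)\}$. Then for almost every $y\in\Omega$ there is $c>0$ such that, for all small $\e$,
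\begin{equation}\label{estC}
|R_\e^{ab}(0,y)|\ge c\,\e\ln(1/\rho_\e),\qquad|\Psi_\e(0)-P(0)|\ge c\,\e\ln(1/\rho_\e).
\end{equation}
Here $(a,b)$ is arbitrary in the Neumann case, and $a=1$ in the Dirichlet case. In particular:

{\rm(i)} for each $k\ge2$ there is a bounded convex $C^{k,1}$ domain in which \eqref{estC} holds with $\ln(1/\e)$ in place of $\ln(1/\rho_\e)$;

{\rm(ii)} if $0<\theta(\e)\le1$ and $\theta(\e)\to0$ as $\e\to0$, there is a bounded convex $C^\infty$ domain in which \eqref{estC} holds with $\theta(\e)\ln(1/\e)$ in place of $\ln(1/\rho_\e)$.
\end{thm}

In $L^p$ there is no logarithm, whatever the shape of the domain.

\begin{thm}\label{thmD}
Let $A$ and $\Omega$ be as in Theorem \ref{thmA}, $1<p<\infty$ and $u_0\in W^{2,p}(\Omega)$. Let $u_\e\in W^{1,p}(\Omega)$ solve $\cL_\e u_\e=\cL_0u_0$, with the same Dirichlet or Neumann data as $u_0$. Then
\[
\|\nabla u_\e-M_\e\nabla u_0\|_{L^p(\Omega)}\le C_p\,\e\,\|\nabla u_0\|_{W^{1,p}(\Omega)} .
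\]
\end{thm}

\begin{remark}
For symmetric $A$ we have $R_\e^{01}(y,0)=R_\e^{10}(0,y)^T$. Hence Theorem \ref{thmC} covers every remainder except $G_\e-G_0$, for which \eqref{old} has no logarithm. Remark 4.4 of \cite{KLS} asks whether the logarithm in the bound for $N_\e-N_0$ is necessary. The answer is yes in general, and no in domains of finite type. We do not attempt to characterize all domains in which \eqref{estB} holds.
\end{remark}

\begin{remark}
In a domain of finite type, \eqref{estB} removes the logarithm from the expansion of the Poisson kernel \cite[Theorem 3.8]{KLS} and from the rate (4.19) of $L^p$--$L^q$ type for the Neumann problem, that is, the first estimate of \cite[Theorem 4.5]{KLS}. The derivations given there apply unchanged. Theorem \ref{thmD} is stated for the sake of the Neumann problem, where \cite[Theorem 4.10]{KLS} gives $O(\e^t)$ with $t<1$. For the Dirichlet problem, estimates of this kind follow from Hardy's inequality; see \cite[Theorem 3.7]{KLS} and \cite{Shen}.
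\end{remark}

The passage from local estimates to kernel estimates by duality is taken from \cite{KLS}. Boundary layers in curved domains were analyzed in \cite{GM,AKMP,SZ1}, and in domains of finite type by Zhuge \cite{Zhuge}. From \cite{AKMP,SZ1} we borrow the idea of inserting the kernel expansions into a boundary integral and approximating the gradient of the corrector by a locally periodic function. Oscillatory integrals were used for such problems in \cite{ASS}, and the continuity of boundary layer tails in the normal direction was proved in \cite{SZ2,FZ}. The works \cite{GM,AKMP,SZ1,Zhuge} assume smooth coefficients and estimate the boundary layer in $L^p$. Here we need a bound at every boundary point, whatever the arithmetic nature of its normal. Our example rests on the known fact that the tail on a rational face depends on the position of that face in the period cell \cite{MV,AA}.

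The proofs run as follows. We first show that, up to $O(\e)$, each error is $\e$ times a truncated singular integral over a layer of width $\e$ along $\partial\Omega$. Taking absolute values gives Theorem \ref{thmA}. That theorem then lets us reduce the integral to one of the form
\[
\int_{\partial\Omega\cap\{s<|z-x|<r\}}H(z)\,h(z/\e)\,d\sigma(z),
\]
where $H$ is a Calder\'on--Zygmund kernel and $h$ is periodic and H\"older continuous. As with singular integrals along curves \cite{SW}, curvature makes each Fourier mode of $h$ contribute at only a few dyadic scales. The Fourier series of $h$ need not converge absolutely. We get around this by observing that the lattice points of size at most $Q$ that are almost normal to $\partial\Omega$ at a given point are collinear, so that together they affect only $O(\ln Q)$ scales. In Theorem \ref{thmC}, the effective value of $h(z/\e)$ jumps where the flat face meets the curved part, and the singular integral of a jump is a logarithm.

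Section 2 collects known estimates and a two-scale identity. Theorems \ref{thmA} and \ref{thmD} are proved in Section 3, Theorem \ref{thmB} in Section 4, and Theorem \ref{thmC} in Section 5.

\section{Preliminaries}

From now on $A$ satisfies \eqref{A} and $\Omega$ is a bounded $C^{2,\lambda}$ domain with outer normal $n$. We fix a small $r_0=r_0(\Omega)\le 1/8$. We assume $\e\le r_0/2$, since otherwise the asserted upper bounds follow from classical elliptic estimates. Repeated indices are summed, and system indices are suppressed. We write
\[
D(x,r)=B(x,r)\cap\Omega,\qquad\Omega_\e=\{y\in\Omega:\delta(y)<\e\},\qquad h^\e(y)=h(y/\e),
\]
\[
\|f\|_{x,r}=\|f\|_{L^\infty(D(x,2r))}+r^\lambda[f]_{C^{0,\lambda}(D(x,2r))}.
\]
Fix a smooth $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[3/2,\infty)$. Given $x\in\overline\Omega$, let $\zeta_r(y)=\zeta(|y-x|/r)$.

Let $V=H_0^1(\Omega)$ in the Dirichlet case and $V=H^1(\Omega)$ in the Neumann case. We say that $v\in H^1(D(x,r))$ has \emph{source} $f$ in $D(x,r)$ if
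\[
\int A^\e\nabla v\cdot\nabla\varphi=\int f\cdot\nabla\varphi\qquad\text{for all $\varphi\in V$ supported in $B(x,r)$}
\]
and, in the Dirichlet case, $v=0$ on $B(x,r)\cap\partial\Omega$. A pair $(u_\e,u_0)$ is \emph{matched} if $u_\e-u_0$ has source $(\hat A-A^\e)\nabla u_0$. This is the weak form of $\cL_\e u_\e=\cL_0u_0$ with equal boundary data. Matrix-valued functions are treated column by column. Let $Sf$ be the function with source $f$ in all of $\Omega$ and mean zero on $\partial\Omega$, so that
\[
Sf(x)=\int_\Omega\nabla_yK_\e(x,y)f(y)\,dy .
\]

We use the following uniform estimates, due to \cite{AL} in the Dirichlet case and to \cite{KLS1,AS} in the Neumann case; see also \cite{Shen} and \cite[Section 2]{SZ1}. If $v$ has source $0$ in $D(x,r)$, with $x\in\overline\Omega$ and $r\le r_0$, then
\begin{equation}\label{Lip}
\sup_{D(x,r/2)}\big(|v|+r|\nabla v|\big)\le C\fint_{D(x,r)}|v|,\qquad
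|\nabla v(x)|\le C\Big(\fint_{D(x,r)}|\nabla v|^2\Big)^{1/2}.
\end{equation}
Moreover $K_\e^*(y,x)=K_\e(x,y)^T$, and
\begin{equation}\label{size}
|\nabla_x^a\nabla_y^bK_\e(x,y)|\le C|x-y|^{2-d-a-b}\qquad(a,b\in\{0,1\},\ \e\ge0).
\end{equation}
Finally, $\|\nabla Sf\|_{L^p(\Omega)}\le C_p\|f\|_{L^p(\Omega)}$ for $1<p<\infty$ \cite{KLS1,Shen}.

For $\cL_0$ we also have the classical $H^2$ and Schauder estimates \cite{ADN}. In particular, if $|x-y|\ge4r$, then
\begin{equation}\label{size0}
\|\nabla u\|_{x,r}+r\|\nabla^2u\|_{x,r}\le Cr^{1-d-b}\qquad\text{for }u=\nabla_y^bK_0(\cdot,y),\ b\in\{0,1\},
\end{equation}
and the same holds with the two variables exchanged.

Below the scale $\e$, Schauder's estimate applies to $\cL_\e$. If $t\le\e$ and $v$ has source $f$ in $D(x,2t)$, then
\begin{equation}\label{Schauder}
\|\nabla v\|_{x,t/2}\le C\Big(\fint_{D(x,2t)}|\nabla v|^2\Big)^{1/2}+C\|f\|_{x,t}.
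\end{equation}
Apply this and the energy estimate to $S(\zeta_tf)$, and apply \eqref{size} to $S((1-\zeta_t)f)$. We get
\begin{equation}\label{near}
|\nabla Sf(x)|\le C\|f\|_{x,t}+C\int_{\Omega\setminus B(x,t)}\frac{|f(y)|}{|x-y|^d}\,dy\qquad(0<t\le\e).
\end{equation}

Since $|\Omega_\e\cap B(x,t)|\le C\min(\e,t)\,t^{d-1}$, dyadic summation gives, for $t\ge\e$ and $\gamma>0$,
\begin{align}
\int_{\Omega_\e\setminus B(x,t)}|x-y|^{1-d-\gamma}dy&\le C_\gamma\e\,(t+\delta(x))^{-\gamma},\label{L1}\\
\int_{\Omega_\e\cap B(x,t)}|x-y|^{1-d}dy&\le C\e\ln\Big(2+\frac t{\e+\delta(x)}\Big),\label{L2}\\
\int_{\Omega_\e\cap B(x,t)}|x-y|^{1-d+\gamma}dy&\le C_\gamma\e\,t^\gamma.\label{L3}
\end{align}
Call $f$ a \emph{layer field} if it vanishes outside $\Omega_\e$ and $\sup_x\|f\|_{x,\e}\le C$. By \eqref{near} and \eqref{L1},
\begin{equation}\label{layer}
|\nabla Sf(x)|\le\frac{C\e}{\e+\delta(x)}\qquad\text{for every layer field }f .
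\end{equation}

A periodic, divergence-free $C^{0,\lambda}$ vector field of mean zero can be written as $\partial_j\phi_{ij}$, with $\phi_{ij}=-\phi_{ji}$ periodic and $C^{1,\lambda}$ \cite[Remark 2.1]{KLS}. Let $\chi=(\chi_k)\in C^{1,\lambda}$ be the periodic corrector. Choose $\phi_{ijk}=-\phi_{jik}$ with
\[
\partial_j\phi_{ijk}=\hat a_{ik}-a_{ik}-a_{ij}\partial_j\chi_k,
\]
and define the periodic $C^{0,\lambda}$ matrices $B_j$ by $(B_j)_{ik}=-\phi_{ijk}-a_{ij}\chi_k$.

Fix a smooth $\vartheta$ equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Let $\vartheta_\e=\vartheta(\delta/\e)$ and
\begin{equation}\label{E}
E_\e=(1-\vartheta_\e)(\hat A-A^\e)+\e(\partial_j\vartheta_\e)B_j^\e .
\end{equation}
This is a layer field. The next identity is a version of the usual two-scale expansion with a boundary cutoff (cf.\ \cite{Shen}). It has the same form for both boundary conditions.

\begin{prop}\label{identity}
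Let $(u_\e,u_0)$ be matched in $D(x,r)$ or in $\Omega$, with $u_0\in H^2$. Then $w=u_\e-u_0-\e\vartheta_\e\chi^\e\nabla u_0$ has source
\begin{equation}\label{f}
f=E_\e\nabla u_0+\e\vartheta_\e B_j^\e\,\partial_j\nabla u_0 .
\end{equation}
\end{prop}

\begin{proof}
Let $h_k=\vartheta_\e\partial_ku_0$. The function $w$ has source $(\hat A-A^\e)\nabla u_0-A^\e\nabla(\e\chi_k^\e h_k)$. The $i$-th component of this field equals
\[
(1-\vartheta_\e)(\hat a_{ik}-a^\e_{ik})\partial_ku_0+\e(B_j^\e)_{ik}\partial_jh_k+\partial_j(\e\phi_{ijk}^\e h_k).
\]
The first two terms add up to $f_i$. The last is orthogonal to the gradients of all test functions, because $\phi_{ijk}$ is skew in $i,j$ and $h_k$ vanishes near $\partial\Omega$.
\end{proof}

Applying the proposition to $(X_\e,P)$, we obtain
\begin{equation}\label{X}
X_\e=P+\e\vartheta_\e\chi^\e+SE_\e .
\end{equation}
By \eqref{layer}, \eqref{Schauder} and \eqref{size}, it follows that
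\begin{equation}\label{Xbounds}
\sup_x\|M_\e\|_{x,\e}\le C,\qquad\|X_\e-P\|_{L^1(\Omega)}\le C\e .
\end{equation}

\section{Asymptotic behavior in general domains}

\subsection{A local expansion}

We first show that the second term of \eqref{f} does not produce a logarithm.

\begin{lemma}\label{bulk}
Let $q$ be a periodic $C^{0,\lambda}$ field with values in $\R^{dm}$. If $x\in\overline\Omega$, $\e\le r\le r_0$ and $h$ is a scalar function, then
\[
|\nabla S(\zeta_r\vartheta_\e q^\e h)(x)|\le C\|q\|_{C^{0,\lambda}}\|h\|_{x,r}.
\]
\end{lemma}

\begin{proof}
Normalize both norms to be $1$. Let $\Upsilon\in C^{1,\lambda}$ be the periodic solution of $\operatorname{div}(A\nabla\Upsilon-q)=0$ with mean zero. Then $q=A\nabla\Upsilon+\bar q+\operatorname{div}\phi$, where $\bar q$ is constant and $\phi$ is skew, periodic and $C^{1,\lambda}$. Hence
\[
q^\e=\bar q+A^\e\nabla(\e\vartheta_\e\Upsilon^\e)+\operatorname{div}(\e\vartheta_\e\phi^\e)+f_0
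\]
with a layer field $f_0$, and so $Sq^\e=S\bar q+\e\vartheta_\e\Upsilon^\e+Sf_0$. In the Dirichlet case $S\bar q=0$. In the Neumann case $\nabla S\bar q=M_\e\hat A^{-1}\bar q$. Thus $|\nabla Sq^\e|\le C$ in $\Omega$.

The function $Sq^\e-S(\zeta_rq^\e)$ has source $0$ in $D(x,r)$. By the energy estimate for $S(\zeta_rq^\e)$, its gradient has bounded mean square there. So \eqref{Lip} gives $|\nabla S(\zeta_rq^\e)(x)|\le C$. Now write
\[
\zeta_r\vartheta_\e q^\e h=h(x)\zeta_rq^\e+\zeta_rq^\e(h-h(x))-\zeta_r(1-\vartheta_\e)q^\e h .
\]
The first term has just been treated. For the second, use \eqref{near} with $t=\e$ and the bound $|h(y)-h(x)|\le(|x-y|/r)^\lambda$. The third is a layer field.
\end{proof}

For $x\in\overline\Omega$ and $\e\le r\le r_0$, define the matrices
\begin{equation}\label{T}
\begin{aligned}
T_0(x,r)&=\frac1\e\int_\Omega\nabla_yK_\e(x,y)\,E_\e(y)\,(\zeta_r-\zeta_\e)(y)\,dy,\\
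T_j(x,r)&=\frac1\e\int_\Omega(y_j-x_j)\nabla_x\nabla_yK_\e(x,y)\,E_\e(y)\,(\zeta_r-\zeta_\e)(y)\,dy,\quad1\le j\le d .
\end{aligned}
\end{equation}
Put $\Gamma(x,r)=1+\sum_{j=0}^d|T_j(x,r)|$. By \eqref{size} and \eqref{L2},
\begin{equation}\label{Gamma}
\Gamma(x,r)\le C\ln\Big(2+\frac r{\e+\delta(x)}\Big).
\end{equation}

\begin{lemma}\label{local}
Let $x\in\overline\Omega$ and $\e\le r\le r_0$, and let $(u_\e,u_0)$ be matched in $D(x,2r)$. Suppose that $\cU=\|\nabla u_0\|_{x,r}+r\|\nabla^2u_0\|_{x,r}$ is finite, and set
\[
\cE=\e\,\cU+\fint_{D(x,r)}|u_\e-u_0| .
\]
Then
\begin{align}
u_\e(x)-u_0(x)&=\e\,T_0(x,r)\nabla u_0(x)+O(\cE),\label{loc0}\\
\nabla u_\e(x)-M_\e(x)\nabla u_0(x)&=\e\sum_{j=1}^dT_j(x,r)\,\partial_j\nabla u_0(x)+O(\cE/r).\label{loc1}
\end{align}
\end{lemma}

\begin{proof}
Let $w$ and $f$ be as in Proposition \ref{identity}, and let $v=S(\zeta_rf)$. Since $\|\zeta_rf\|_{L^1}\le C\e r^{d-1}\cU$, estimate \eqref{size} gives $\fint_{D(x,r)}|v|\le C\e\,\cU$. The function $w-v$ has source $0$ in $D(x,r)$, so by \eqref{Lip},
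\begin{equation}\label{wv}
|(w-v)(x)|+r|\nabla(w-v)(x)|\le C\cE .
\end{equation}
In the integral for $v(x)$, the second term of \eqref{f} contributes $O(\e\,\cU)$. In the first term we may replace $\nabla u_0(y)$ by $\nabla u_0(x)$, and $\zeta_r$ by $\zeta_r-\zeta_\e$, at the same cost, by \eqref{L3} and \eqref{L2}. This proves \eqref{loc0}.

Next, \eqref{X} shows that
\[
\nabla u_\e-M_\e\nabla u_0=\nabla w-(\nabla SE_\e)\nabla u_0+O(\e\,\cU/r)\quad\text{at }x .
\]
By \eqref{L1} we have $|\nabla S((1-\zeta_r)E_\e)(x)|\le C\e/r$. By Lemma \ref{bulk}, the second term of \eqref{f} contributes $O(\e\,\cU/r)$ to $\nabla v(x)$. Together with \eqref{wv}, this gives
\[
\nabla u_\e(x)-M_\e(x)\nabla u_0(x)=\nabla Sf_1(x)+O(\cE/r),\qquad f_1=\zeta_rE_\e\big(\nabla u_0-\nabla u_0(x)\big).
\]
Let $f_2(y)=(\zeta_r-\zeta_\e)(y)E_\e(y)(y_j-x_j)\partial_j\nabla u_0(x)$. Then $\nabla Sf_2(x)$ is the main term in \eqref{loc1}. The difference $f_1-f_2$ vanishes outside $\Omega_\e\cap B(x,2r)$, and
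\[
\|f_1-f_2\|_{x,\e}\le C\e\,\cU/r,\qquad|(f_1-f_2)(y)|\le C\,\cU\,(|x-y|/r)^{1+\lambda}\quad\text{for }|x-y|\ge2\e .
\]
By \eqref{near} and \eqref{L3}, $|\nabla S(f_1-f_2)(x)|\le C\e\,\cU/r$.
\end{proof}

\subsection{Estimates of the kernels}

Fix $c_0\in(0,1/8]$ with $c_0\operatorname{diam}\Omega\le r_0$.

\begin{thm}\label{kernel}
Let $x,y\in\overline\Omega$ and $r=c_0|x-y|\ge\e$. Then
\[
|R_\e^{ab}(x,y)|\le C\e\,r^{1-d-a-b}\big\{\Gamma(x,r)+\Gamma^*(y,r)\big\}\qquad(a,b\in\{0,1\}).
\]
Moreover, $|X_\e(x)-P(x)|\le C\e\,\Gamma(x,r_0)$ for all $x\in\overline\Omega$.
\end{thm}

\begin{proof}
Let $F$ be supported in $D(y,r)$ with $|F|\le1$, and put $u_\e=\int K_\e(\cdot,z)F(z)\,dz$ for $\e\ge0$. The pair $(u_\e,u_0)$ is matched in $\Omega$, and both functions have mean zero on $\partial\Omega$. Hence $w=Sf$ in Proposition \ref{identity}. We have
\[
\|\nabla^2u_0\|_{L^2(\Omega)}\le Cr^{d/2},\qquad|\nabla u_0(z)|\le Cr^d(r+|z-x|)^{1-d}.
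\]
Therefore, by \eqref{size} and the Cauchy--Schwarz inequality,
\begin{align*}
\fint_{D(x,r)}|w|&\le C\int_\Omega\frac{|f(z)|\,dz}{(r+|z-x|)^{d-1}}\\
&\le Cr^d\int_{\Omega_\e}\frac{dz}{(r+|z-x|)^{2d-2}}+C\e\,r^{1-\frac d2}\|\nabla^2u_0\|_{L^2(\Omega)}\le C\e r .
\end{align*}
Also $\cU\le Cr$ by \eqref{size0}, and so $\cE\le C\e r$. Lemma \ref{local} yields
\[
|u_\e(x)-u_0(x)|+r|\nabla u_\e(x)-M_\e(x)\nabla u_0(x)|\le C\e r\,\Gamma(x,r).
\]
Taking the supremum over $F$, we obtain
\begin{equation}\label{avg}
\fint_{D(y,r)}|R_\e^{a0}(x,z)|\,dz\le C\e\,r^{1-d-a}\,\Gamma(x,r)\qquad(a=0,1).
\end{equation}

Now consider the pairs
\[
\big(K_\e(x,\cdot)^T,\ K_0(x,\cdot)^T\big)\quad\text{and}\quad\big(\nabla_xK_\e(x,\cdot)^T,\ (M_\e(x)\nabla_xK_0(x,\cdot))^T\big),
\]
corresponding to $a=0$ and $a=1$. Both are matched in $D(y,2r)$ for the adjoint operator. In the Neumann case their common conormal derivatives are $-|\partial\Omega|^{-1}I$ and $0$, respectively. By \eqref{size0} they satisfy $\cU\le Cr^{1-d-a}$. Lemma \ref{local} for $\cL_\e^*$, together with \eqref{avg}, gives
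\[
|R_\e^{a0}(x,y)|+r|R_\e^{a1}(x,y)|\le C\e\,r^{1-d-a}\big\{\Gamma(x,r)+\Gamma^*(y,r)\big\}.
\]
The last assertion follows from \eqref{loc0} for the pair $(X_\e,P)$ with $r=r_0$, and \eqref{Xbounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $c_0|x-y|<\e$, then \eqref{size} and \eqref{Xbounds} already give
\begin{equation}\label{trivial}
|R_\e^{ab}(x,y)|\le C\e|x-y|^{1-d-a-b}.
\end{equation}
Otherwise combine Theorem \ref{kernel} with \eqref{Gamma}.
\end{proof}

\subsection{Convergence rates in $W^{1,p}$}

\begin{proof}[Proof of Theorem \ref{thmD}]
We have $\nabla u_\e=\nabla u_0+\nabla S((\hat A-A^\e)\nabla u_0)$, so by density we may assume $u_0\in C^\infty(\overline\Omega)$. Put $g=\nabla u_0$. By Proposition \ref{identity} and \eqref{X},
\[
\nabla u_\e-M_\e g=\e\vartheta_\e\chi^\e\nabla g+\e\nabla S(\vartheta_\e B^\e_j\partial_jg)+\big\{\nabla S(E_\e g)-(\nabla SE_\e)g\big\}.
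\]
The first two terms have $L^p$ norm at most $C\e\|\nabla g\|_{L^p}$. For the third, apply \eqref{near} to $E_\e(g-g(x))$ and let $t\to0$. The term is then seen to be at most $C\int_0^\e Q_t(x)\,dt$, where
\[
Q_t(x)=\int_{\Sigma_t}\frac{|g(y)-g(x)|}{|x-y|^d}\,d\sigma(y),\qquad\Sigma_t=\{y\in\Omega:\delta(y)=t\}.
\]
It suffices to show that $\|Q_t\|_{L^p(\Omega)}\le C\|g\|_{W^{1,p}(\Omega)}$ for $0<t<\e$.

On $\{\delta\ge r_0\}$ this follows from the trace theorem. If $\delta(x)<r_0$, let $z\in\Sigma_t$ lie on the same normal segment as $x$, and put $s=|x-z|$. Then
\[
Q_t(x)\le C\frac{|g(x)-g(z)|}s+C\int_{\Sigma_t}\frac{|g(y)-g(z)|}{(s+|y-z|)^d}\,d\sigma(y).
\]
The first term is handled by Hardy's inequality on normal segments. Choose $\gamma>0$ with $\gamma(p-1)<1$. By H\"older's inequality, the $p$-th power of the second term is at most
\[
Cs^{-\gamma(p-1)}\int_{\Sigma_t}\frac{|g(y)-g(z)|^p\,d\sigma(y)}{(s+|y-z|)^{d+(1-\gamma)(p-1)}} .
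\]
Integrating in $s$ and $z$ gives
\[
C\int_{\Sigma_t}\int_{\Sigma_t}\frac{|g(y)-g(z)|^p}{|y-z|^{d+p-2}}\,d\sigma(y)\,d\sigma(z).
\]
This is the $p$-th power of the $W^{1-1/p,p}(\Sigma_t)$ seminorm, and the trace theorem completes the proof.
\end{proof}

\section{Asymptotic behavior in domains of finite type}

By Theorem \ref{kernel} and \eqref{trivial}, Theorem \ref{thmB} reduces to estimating $\Gamma(x,r)$. The adjoint operator satisfies the same hypotheses, so $\Gamma^*$ needs no separate argument.

Fix $x\in\overline\Omega$ and $\e\le r\le r_0$. If $r<8(\e+\delta(x))$, then $\Gamma(x,r)\le C$ by \eqref{Gamma}. Otherwise let $s$ be the smallest of the numbers $r,r/2,r/4,\dots$ that is at least $8(\e+\delta(x))$. Let $\bar x$ be the point of $\partial\Omega$ closest to $x$.

\subsection{Reduction to the boundary}

Put $H_0(y)=\nabla_yK_0(x,y)$ and $H_j(y)=(y_j-x_j)\nabla_x\nabla_yK_0(x,y)$ for $1\le j\le d$. By \eqref{size0},
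\begin{equation}\label{H}
|H_j(y)|+|x-y|\,|\nabla H_j(y)|\le C|x-y|^{1-d}\qquad(0\le j\le d).
\end{equation}
For $z\in\partial\Omega$ define the bounded matrix
\[
g_\e(z)=\int_0^1\big((M_\e^*)^TE_\e\big)\big(z-\e t\,n(z)\big)\,dt,
\]
and let
\begin{equation}\label{J}
J_j=\int_{\partial\Omega}H_j\,g_\e\,(\zeta_r-\zeta_s)\,d\sigma .
\end{equation}

\begin{lemma}\label{reduce}
We have $T_0(x,r)=J_0+O(1)$, and $T_j(x,r)=M_\e(x)J_j+O(1)$ for $1\le j\le d$.
\end{lemma}

\begin{proof}
By \eqref{L2}, replacing $\zeta_\e$ by $\zeta_s$ in \eqref{T} costs $O(1)$. For $|x-y|\ge\e$, Theorem \ref{thmA} gives
\[
|R_\e^{a1}(x,y)|\le C\e^{1/2}|x-y|^{\frac12-d-a}.
\]
By \eqref{L1} with $\gamma=1/2$, replacing the two kernels in \eqref{T} by their expansions also costs $O(1)$.

Now use the coordinates $y=z-\e t\,n(z)$, in which $dy=\e(1+O(\e))\,dt\,d\sigma(z)$. Drop the $O(\e)$ in the Jacobian, and evaluate $H_j(\zeta_r-\zeta_s)$ at $z$ instead of $y$. By \eqref{H}, the resulting error is at most
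\[
C\e\int_{\partial\Omega\setminus B(x,s/2)}|x-z|^{-d}\,d\sigma(z)\le C .\qedhere
\]
\end{proof}

The kernels $H_j$ have the following cancellation.

\begin{lemma}\label{cancel}
If $s\le t\le t'\le r$ and $0\le j\le d$, then $\big|\int_{\partial\Omega}H_j(\zeta_{t'}-\zeta_t)\,d\sigma\big|\le C$.
\end{lemma}

\begin{proof}
By continuity we may assume $x\in\Omega$. Let $\omega$ be supported in $B(x,2t)$ with $|\nabla^i\omega|\le Ct^{-i}$ for $i\le2$, and put
\[
U(x')=\int_{\partial\Omega}\nabla_yK_0(x',z)\,\omega(z)\,d\sigma(z).
\]
We claim that $|U(x)|+t|\nabla U(x)|\le C$. The lemma follows by taking $\omega=\zeta_t$ and $\omega=t^{-1}(z_j-x_j)\zeta_t$, doing the same with $t'$, and subtracting.

We have $\cL_0U=0$, and $\fint_{D(x,t)}|U|\le C$ by \eqref{size}. Recall that the $m\times m$ matrix $n_in_k\hat a_{ik}$ is invertible and that $n\in C^{1,\lambda}$.

In the Dirichlet case, $\nabla_yG_0(x',z)$ is the Poisson kernel times a $C^{1,\lambda}$ matrix function of $z$. So $U$ has Dirichlet data whose $C^{1,\lambda}$ norm, scaled to the radius $t$, is at most $C$.

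In the Neumann case, $\nabla_yN_0(x',z)$ is a combination, with $C^{1,\lambda}$ coefficients, of the tangential derivatives $(n_i\partial_k-n_k\partial_i)N_0(x',\cdot)$ and of the conormal derivative. The latter is constant. Integrating the tangential derivatives by parts, we see that $U$ has Neumann data whose scaled $C^{0,\lambda}$ norm is at most $C/t$.

In both cases the claim follows from the Schauder estimate in $D(x,t)$.
\end{proof}

We next show that near $\partial\Omega$ the matrix $M_\e$ depends continuously on the position in the period cell and on the normal.

\begin{lemma}\label{stable}
There is $\alpha=\alpha(d,\lambda)\in(0,\lambda]$ such that, for $z,z'\in\partial\Omega$ and $0\le t\le1$,
\[
\big|M_\e(z-\e t\,n(z))-M_\e(z'-\e t\,n(z'))\big|\le C\gamma^\alpha,
\]
where $\gamma=\e+|z-z'|+\dist\big((z-z')/\e,\Z^d\big)$.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is small. Put $\Omega_z=(\Omega-z)/\e$, $A_z(\xi)=A(z/\e+\xi)$ and
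\[
U_z(\xi)=\e^{-1}\big\{(X_\e-P)(z+\e\xi)-(X_\e-P)(z)\big\}.
\]
Then $U_z$ has the following properties.
\begin{itemize}
\item[(a)] It has source $\hat A-A_z$ for the operator $-\operatorname{div}(A_z\nabla)$ in $\Omega_z$.
\item[(b)] $\|\nabla U_z\|_{C^{0,\lambda}}\le C$, and $|U_z(\xi)|\le C\ln(2+|\xi|)$ for $|\xi|\le r_0/\e$.
\end{itemize}
The first bound in (b) is \eqref{Xbounds}. For the second, use \eqref{X} and integrate \eqref{layer} along a path that rises to a distance comparable to $\e|\xi|$ from $\partial\Omega$, moves across, and descends.

Let $L=\gamma^{-\lambda/(d+4)}$ and $\kappa=(\gamma L^2)^\lambda$, so that $L^{d/2}\kappa\le\gamma^{\lambda/2}\le L^{-1}$. In $B(0,4L)$, the domains $\Omega_z$ and $\Omega_{z'}$ lie above the graphs of two functions $\psi_1,\psi_2$ on $n(z)^\perp$, with $\psi_i(0)=0$ and $|\nabla\psi_i|\le C\gamma L$. Let $\xi'$ be the projection of $\xi$ on $n(z)^\perp$. The map
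\[
\Theta(\xi)=\xi-(\psi_2-\psi_1)(\xi')\,n(z)
\]
takes the first domain to the second and has Jacobian $1$. On $B(0,2L)$ it satisfies
\[
|\Theta(\xi)-\xi|+|\nabla\Theta-I|\le C\gamma L^2,\qquad|A_{z'}\circ\Theta-A_z|\le C\kappa .
\]
Change variables in (a) for $z'$ and subtract (a) for $z$. We find that $W=U_{z'}\circ\Theta-U_z$ has a source $f$ with $|f|\le C\kappa$ in $D=\Omega_z\cap B(0,L)$, for the operator $-\operatorname{div}(A_z\nabla)$.

Let $W'$ have source $f1_D$ in all of $\Omega_z$. In the Neumann case normalize it by $\int_DW'=0$. The energy estimate and Poincar\'e's inequality give
\[
\|\nabla W'\|_{L^2}\le C\kappa L^{d/2},\qquad\fint_D|W'|\le C\kappa L .
\]
Also $|W|\le C\ln L$ in $D$, by (b). The rescaled form of \eqref{Lip} therefore yields
\[
|\nabla(W-W')|\le C(L^{-1}\ln L+\kappa)\qquad\text{in }\Omega_z\cap B(0,L/2).
\]
Consequently $(\nabla U_{z'})\circ\Theta-\nabla U_z$ is $O(L^{-1/2})$ in $L^2(\Omega_z\cap B(0,3))$. It is bounded in $C^{0,\lambda}$, so by interpolation it is $O(\gamma^\alpha)$ uniformly on $\Omega_z\cap B(0,2)$, for some $\alpha=\alpha(d,\lambda)\in(0,\lambda]$. Since $|\Theta(-tn(z))+tn(z')|\le C\gamma$, the lemma follows from (b).
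\end{proof}

For a bounded function $u$ defined near $0\in\R^{d-1}$, let
\[
\osc(u,t)=\sup\Big\{\Big|\int u\,\omega\Big|:\ \operatorname{supp}\omega\subset\{|v|\le t\},\ |\nabla\omega|\le t^{-d},\ \int\omega=0\Big\},
\]
the supremum being over Lipschitz functions $\omega$. This is a quantity of the kind that defines Wilson's intrinsic square function \cite{Wilson}. It is subadditive in $u$. It satisfies $\osc(u,t)\le C\sup_{|v|\le t}|u-c|$ for every constant $c$, and $\osc(u,t)\le C\osc(u,t')$ for $t\le t'\le2t$.

Let $\mathcal D$ be the set of integer powers of $2$ in $[\e,8r_0]$. With $e=-n(\bar x)$, parametrize $\partial\Omega$ near $\bar x$ by
\[
z(v)=\bar x+v+\psi(v)e,\qquad v\in e^\perp\simeq\R^{d-1},\quad\psi=\psi_{\bar x}.
\]

\begin{prop}\label{toosc}
There is a $\Z^d$-periodic matrix $h$, depending on $\e$ and $x$, with $\|h\|_{C^{0,\alpha}}\le C$, such that $u(v)=h(z(v)/\e)$ satisfies
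\[
\Gamma(x,r)\le C+C\sum_{t\in\mathcal D}\osc(u,t).
\]
\end{prop}

\begin{proof}
Write $\langle\xi\rangle=\dist(\xi,\Z^d)$. By \eqref{E},
\begin{equation}\label{Enormal}
E_\e(z-\e tn)=(1-\vartheta(t))\big(\hat A-A(z/\e-tn)\big)-\vartheta'(t)\,n_jB_j(z/\e-tn),
\end{equation}
where $n=n(z)$. Together with Lemma \ref{stable} for $A^*$, this gives
\[
|g_\e(z)-g_\e(z')|\le C_1\big(\e^\alpha+|z-z'|^\alpha+\langle(z-z')/\e\rangle^\alpha\big).
\]
Define, entry by entry,
\[
h(\xi)=\inf_{z'\in\partial\Omega}\big\{g_\e(z')+C_1|z'-\bar x|^\alpha+C_1\langle\xi-z'/\e\rangle^\alpha\big\}.
\]
Then $h$ is periodic and bounded in $C^{0,\alpha}$. The choice $z'=z$ bounds $h(z/\e)$ from above, and the preceding inequality bounds it from below. We obtain
\[
|h(z/\e)-g_\e(z)|\le C(\e^\alpha+|z-\bar x|^\alpha)\qquad(z\in\partial\Omega).
\]
By \eqref{H}, replacing $g_\e$ by $h^\e$ in \eqref{J} costs $O(1)$.

Let $t_i=2^is$, and decompose $\zeta_r-\zeta_s=\sum_i(\zeta_{t_{i+1}}-\zeta_{t_i})$. Then $J_j=\sum_i\int\omega_iu\,dv+O(1)$, where
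\[
\omega_i(v)=\big(H_j(\zeta_{t_{i+1}}-\zeta_{t_i})\big)(z(v))\,\sqrt{1+|\nabla\psi(v)|^2}.
\]
The function $\omega_i$ is supported in $\{|v|\le4t_i\}$, and $|\nabla\omega_i|\le Ct_i^{-d}$. Fix a smooth $\varrho$ of integral $1$ supported in the unit ball, and put
\[
\varrho_i(v)=t_i^{1-d}\varrho(v/t_i),\qquad a_i=\int\omega_i,\qquad c_i=\int\varrho_iu .
\]
Testing $u$ against $\omega_i-a_i\varrho_i$ and $\varrho_{i+1}-\varrho_i$ gives
\[
\Big|\int\omega_iu-a_ic_i\Big|+|c_{i+1}-c_i|\le C\osc(u,4t_i).
\]
The $c_i$ are bounded, and by Lemma \ref{cancel} so are the partial sums of $\sum a_i$. Summation by parts gives $|J_j|\le C+C\sum_i\osc(u,4t_i)$. Lemma \ref{reduce} completes the proof.
\end{proof}

\subsection{Counting the resonant scales}

We use van der Corput's lemma \cite[Chapter VIII, \S1]{Stein}. Suppose $|\varphi^{(j)}|\ge1$ on an interval, where either $j\ge2$, or $j=1$ and $\varphi'$ is monotone. Then
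\[
\Big|\int e^{i\Lambda\varphi}\omega\Big|\le C_j\Lambda^{-1/j}\big(\|\omega\|_{L^\infty}+\|\omega'\|_{L^1}\big).
\]

We need the following standard consequence. Let $k\ge2$. Let $q$ be a real polynomial on $\R^{d-1}$ of degree at most $k$, with $q(0)=0$, whose coefficients have absolute values summing to $1$. There is $c=c(d,k)>0$ such that, if $\|\varphi-q\|_{C^k(B(0,2))}\le c$, then
\begin{equation}\label{vdc}
\Big|\int e^{i\Lambda\varphi}\omega\Big|\le C(d,k)\,\Lambda^{-1/k}\|\nabla\omega\|_{L^\infty}\qquad(\Lambda\ge1,\ \operatorname{supp}\omega\subset\overline{B(0,1)}).
\end{equation}
Indeed, by compactness, at each point of the closed unit ball some directional derivative of $q$ of order $j\in[1,k]$ is bounded below in absolute value by a constant depending only on $d$ and $k$. The same is then true of $\varphi$ on a ball of fixed radius about that point. Use a partition of unity and integrate along lines in the given direction. For $j\ge2$ apply van der Corput's lemma. For $j=1$ integrate by parts, using the bound on $\nabla^2\varphi$.

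\begin{lemma}\label{count}
Let $h$ be $\Z^d$-periodic with $\|h\|_{C^{0,\alpha}}\le1$, where $0<\alpha<1$. Let $k\ge2$, and let $\psi\in C^k$ satisfy $\psi(0)=0$ and $\nabla\psi(0)=0$. Suppose that either
\begin{itemize}
\item[\rm(a)] $\psi$ is a polynomial of degree at most $k$, or
\item[\rm(b)] $\sum_{j=2}^k|\nabla^j\psi(0)|\ge c_1>0$.
\end{itemize}
Then $u(v)=h\big((\bar x+v+\psi(v)e)/\e\big)$ satisfies
\[
\sum_{t\in\mathcal D}\osc(u,t)\le C .
\]
The constant depends only on $d,k,\alpha$ and, in case {\rm(b)}, on $c_1$ and the modulus of continuity of $\nabla^k\psi$. In particular it does not depend on $\e$, $\bar x$ or the direction $e$.
\end{lemma}

\begin{proof}
\emph{Step 1: one frequency.} Let $p(v)=\sum_{2\le|\nu|\le k}p_\nu v^\nu$ be the Taylor polynomial of $\psi$. For $\xi\in\Z^d$ write $\xi=\xi'+\xi_ee$ with $\xi'\in e^\perp$, and set
\[
u_\xi(v)=\exp\Big(\frac{2\pi i}\e\big(\xi'\cdot v+\xi_e\psi(v)\big)\Big),\qquad
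\Lambda_\xi(t)=\frac1\e\Big(t|\xi'|_{\ell^1}+|\xi_e|\sum_\nu|p_\nu|t^{|\nu|}\Big).
\]
Note that $\Lambda_\xi(2t)\ge2\Lambda_\xi(t)$.

After the substitution $v\mapsto tv$, the phase of $u_\xi$ is $2\pi\Lambda_\xi(t)\varphi$. Here $\varphi$ differs from a polynomial $q$ as in \eqref{vdc} by
\[
\xi_e(\psi-p)(tv)/(\e\Lambda_\xi(t)).
\]
In case (a) this difference is zero. In case (b) we have $\sum|p_\nu|t^{|\nu|}\ge ct^k$, while $(\psi-p)(t\,\cdot)$ is $o(t^k)$ in $C^k(B(0,2))$. So the difference is as small as \eqref{vdc} requires once $t\le t_0$, with $t_0$ independent of $\xi$. The scales $t>t_0$ contribute $O(1)$ to the sum, and we discard them. By \eqref{vdc} and the bound $|u_\xi-1|\le C\Lambda_\xi(t)$ on $\{|v|\le t\}$,
\begin{equation}\label{mode}
\osc(u_\xi,t)\le C\min\big\{\Lambda_\xi(t),\ \Lambda_\xi(t)^{-1/k}\big\}.
\end{equation}
If $\Lambda_\xi\equiv0$, then $u_\xi\equiv1$ and \eqref{mode} is trivial.

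\emph{Step 2: nonresonant scales.} Let $Q=2^\ell$ with $\ell\ge1$, and let $N=k(d+1)$. Call $t\in\mathcal D$ \emph{$Q$-resonant} if
\begin{equation}\label{res}
Q^{-N}\le\Lambda_\xi(t)\le Q^N\qquad\text{for some }\xi\in\Z^d\text{ with }0<|\xi|_{\ell^\infty}\le Q .
\end{equation}
The Fej\'er mean of $h$ of order $Q$ has frequencies $|\xi|_{\ell^\infty}\le Q$ and bounded coefficients, and it differs from $h$ by $O(Q^{-\alpha})$ uniformly. So, by \eqref{mode}, if $t$ is not $Q$-resonant then
\begin{equation}\label{nonres}
\osc(u,t)\le CQ^{-\alpha}+CQ^d\,Q^{-d-1}\le C_2Q^{-\alpha}.
\end{equation}

\emph{Step 3: there are $O(\ell)$ resonant scales.} Put $c_2=1/(4\sqrt d)$. If \eqref{res} holds for some $\xi$ with $|\xi'|\ge c_2/Q$, then $1\le t/\e\le Q^{N+1}/c_2$. This allows $O(\ell)$ values of $t$ in all.

Any two of the remaining frequencies $\xi,\eta$ satisfy
\[
|\xi\wedge\eta|\le|\xi'|\,|\eta|+|\xi|\,|\eta'|\le\tfrac12 .
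\]
Since $\xi\wedge\eta$ has integer components, it vanishes. Hence the remaining frequencies are all of the form $j\xi_0$, for a single $\xi_0\in\Z^d$ and integers $1\le|j|\le Q$. As $\Lambda_{j\xi_0}=|j|\Lambda_{\xi_0}$, condition \eqref{res} for any of them implies
\[
Q^{-N-1}\le\Lambda_{\xi_0}(t)\le Q^N .
\]
Because $\Lambda_{\xi_0}(2t)\ge2\Lambda_{\xi_0}(t)$, this again allows only $O(\ell)$ values of $t$.

By Step 3 and \eqref{nonres}, for every $\ell\ge1$ at most $C\ell$ scales satisfy $\osc(u,t)>C_22^{-\alpha\ell}$. Since $\osc(u,t)\le C$ for all $t$, the sum is at most $C\sum_{\ell\ge1}\ell\,2^{-\alpha\ell}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $\Omega$ is of finite type, then by compactness condition (b) of Lemma \ref{count} holds uniformly for the functions $\psi_{\bar x}$. Proposition \ref{toosc} gives $\Gamma(x,r)\le C$, and part (i) follows from Theorem \ref{kernel} and \eqref{trivial}.

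Now let $\Omega$ be $C^\infty$ and fix $k\ge2$. Let $\tilde u$ be defined like $u$, but with $\psi$ replaced by its Taylor polynomial of degree $k$. Then
\[
\osc(u,t)\le\osc(\tilde u,t)+C_k(t^{k+1}/\e)^\alpha .
\]
By Lemma \ref{count}(a), the scales $t\le\e^{1/(k+1)}$ contribute at most $C_k$ to $\sum_{t\in\mathcal D}\osc(u,t)$. There are at most $1+k^{-1}\log_2(1/\e)$ other scales, and each contributes at most a constant independent of $k$. Thus
\[
\Gamma(x,r)\le C_k+Ck^{-1}\ln(1/\e),
\]
with $C$ independent of $k$. Since $k$ is arbitrary, part (ii) follows.
\end{proof}

\section{Sharpness of the logarithmic factor}

Let $A$, $\psi$ and $\Omega$ be as in Theorem \ref{thmC}. Write $\rho=\rho_\e$, and note that $\rho\to0$ and $\rho\ge c\sqrt\e$. We use Section 4.1 with $x=0$ and a fixed small $r$. Then $s$ is comparable to $\e$, and $s<\rho<r$ for small $\e$.

For the matrix \eqref{laminate} one checks directly that $\chi_d=\beta(y_d)$, that $\chi_k=0$ for $k<d$, and that $\hat A=I$. We may take $\phi_{d11}=-\phi_{1d1}=\beta(y_d)$ and all other $\phi_{ijk}$ equal to zero. Hence
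\[
I+\nabla\chi=\diag(1,\dots,1,1+\beta'),\qquad B_d=\diag\Big(\beta,0,\dots,0,-\frac\beta{1+\beta'}\Big).
\]
Since $A$ is symmetric, $M_\e^*=M_\e$. Let $Z=\diag(1,0,\dots,0,-1)$.

\begin{lemma}\label{density}
For $z\in\partial\Omega$ near $0$,
\[
g_\e(z)=\beta(z_d/\e)Z+O\big((\e+|z|)^\alpha\big).
\]
Moreover $M_\e(0)=I+O(\e^\alpha)$.
\end{lemma}

\begin{proof}
In the half-space $\{\xi_d>0\}$ consider $U(\xi)=\chi(z/\e+\xi)-\chi(z/\e)$. It vanishes on $\{\xi_d=0\}$. The field $A_z(I+\nabla U)-\hat A=\beta'\,e_1\otimes e_1$ is divergence free and has zero normal component. So $U$ has properties (a) and (b) in the proof of Lemma \ref{stable}, for either boundary condition. Also $n(z)=-e_d+O(|z|)$. That proof, with the half-space, $A_z$ and $U$ in place of $\Omega_{z'}$, $A_{z'}$ and $U_{z'}$, and with $\gamma=\e+|z|$, gives
\[
M_\e(z-\e t\,n(z))=\diag\big(1,\dots,1,1+\beta'(z_d/\e+t)\big)+O(\gamma^\alpha)\qquad(0\le t\le1).
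\]
Since $\beta'(0)=0$, this proves the assertion about $M_\e(0)$. Multiplying by \eqref{Enormal}, we find
\[
(M_\e^TE_\e)(z-\e t\,n(z))=-\frac d{dt}\Big\{(1-\vartheta(t))\,\beta(z_d/\e+t)\Big\}Z+O(\gamma^\alpha).
\]
It remains to integrate over $0\le t\le1$.
\end{proof}

Let $K^\infty$ be the Green or Neumann function of $-\Delta$ in $\{x_d>0\}$, given by the method of images. As $t\to0$,
\begin{equation}\label{blow}
t^{d-2}K_0(tx,ty)\to K^\infty(x,y).
\end{equation}
The convergence includes derivatives of order at most two in $x$ and at most one in $y$. It is locally uniform off the diagonal, up to the boundary. Indeed, the domains $\Omega/t$ converge to the half-space, and \eqref{size} and the Schauder estimates give compactness. Any limit is determined by its equation, its boundary condition and the bound $C|x-y|^{2-d}$.

Define $H_j^\infty$ from $K^\infty$ as $H_j$ was defined from $K_0$, with $x=0$. These functions are homogeneous of degree $1-d$. Let $\mathbb S_-=\{z:\ |z|=1,\ z_d=0,\ z_1<0\}$, with its $(d-2)$-dimensional measure.

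\begin{lemma}\label{jump}
As $\e\to0$, for $0\le j\le d$,
\[
T_j(0,r)=\beta(0)\ln(1/\rho)\Big\{\int_{\mathbb S_-}H_j^\infty Z+o(1)\Big\}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{density} and \eqref{H},
\[
J_j=\int_{\partial\Omega}H_j(z)Z\,\beta(\psi(z_1)/\e)\,(\zeta_r-\zeta_s)\,d\sigma+O(1).
\]
Split $\zeta_r-\zeta_s=(\zeta_\rho-\zeta_s)+(\zeta_r-\zeta_\rho)$. By convexity, $\psi(z_1)/\e\le|z_1|/\rho$ for $z_1\le\rho$. Hence
\[
|\beta(\psi(z_1)/\e)-\beta(0)|\le C|z|/\rho\qquad\text{for all }z .
\]
By this bound and Lemma \ref{cancel}, the part with $\zeta_\rho-\zeta_s$ is $O(1)$.

Decompose $\zeta_r-\zeta_\rho$ into smooth dyadic pieces at scales $t\ge\rho$, and consider the region $z_1>0$. At scale $t$, the strip $0<z_1<\rho$ contributes $O(\rho/t)$, by \eqref{H}. For $z_1\geq\rho$, the derivative $\psi'/\e$ is monotone and at least $1/\rho$. So van der Corput's lemma in the variable $z_1$ shows that this region also contributes $O(\rho/t)$. Summing over $t$, the whole region $z_1>0$ contributes $O(1)$.

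On the flat part $\{z_1<0,\ z_d=0\}$ we have $\beta(\psi(z_1)/\e)=\beta(0)$. There \eqref{blow} gives $H_j(z)=H_j^\infty(z)+o(|z|^{1-d})$ as $z\to0$. Polar coordinates and the identity
\[
\int_0^\infty\big(\zeta(t/r)-\zeta(t/\rho)\big)\frac{dt}t=\ln(r/\rho)
\]
give the stated formula for $J_j$. It passes to $T_j$ by Lemma \ref{reduce}, since $M_\e(0)\to I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
\emph{Step 1: the leading coefficients.} Let $c_d=2/|\mathbb S^{d-1}|$ and $\sigma_d=\int_{\mathbb S_-}|z_1|$. The moments on $\mathbb S^{d-2}$ satisfy $\int_{\mathbb S_-}|z_1|^3=2\sigma_d/d$. Therefore
\begin{equation}\label{moments}
-\int_{\mathbb S_-}z_j=\int_{\mathbb S_-}z_j(1-dz_1^2)=\sigma_d\,\delta_{j1}\qquad(1\le j\le d).
\end{equation}
For $z\in\mathbb S_-$ the method of images gives
\[
\nabla_x\nabla_yG^\infty(0,z)=c_d\,e_d\otimes e_d,
\]
\[
\partial_{y_1}N^\infty(0,z)=-c_dz_1,\qquad\partial_{x_1}\partial_{y_1}N^\infty(0,z)=c_d(1-dz_1^2),
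\]
and $\partial_{y_d}N^\infty(\cdot,z)\equiv0$. Put $\kappa=\beta(0)c_d\sigma_d>0$ and $\ell_\e=\e\ln(1/\rho)$.

Consider pairs $(u_\e,u_0)$, matched in $D(0,2r)$, with $\cU=O(1)$ and $\cE=O(\e)$. The function $u_0$ may depend on $\e$. Lemmas \ref{local} and \ref{jump} and \eqref{moments} give, in the Dirichlet case,
\begin{equation}\label{lowD}
(\nabla u_\e-M_\e\nabla u_0)_d(0)=\kappa\ell_\e\,\partial_1\partial_du_0(0)+o(\ell_\e).
\end{equation}
In the Neumann case they give
\begin{equation}\label{lowN}
\begin{aligned}
(u_\e-u_0)(0)&=\kappa\ell_\e\,\partial_1u_0(0)+o(\ell_\e),\\
(\nabla u_\e-M_\e\nabla u_0)_1(0)&=\kappa\ell_\e\,\partial_1^2u_0(0)+o(\ell_\e).
\end{aligned}
\end{equation}

\emph{Step 2: proof of \eqref{estC}.} By \eqref{Xbounds}, the pair $(\Psi_\e,P)$ is admissible in \eqref{lowN}. Its first column gives the lower bound for $\Psi_\e$.

Next fix $y\in\Omega$ and take $r\le|y|/4$. Consider the pairs
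\[
\big(K_\e(\cdot,y),\ K_0(\cdot,y)\big)\quad\text{and}\quad\big(\nabla_yK_\e(\cdot,y),\ \nabla_yK_0(\cdot,y)M_\e(y)^T\big).
\]
They satisfy $\cU=O(1)$ by \eqref{size0}. They satisfy $\cE=O(\e)$ by Theorem \ref{thmA}, because $\ln(2+1/\delta)$ is integrable on $\Omega$. By \eqref{X} and \eqref{layer}, $M_\e(y)=I+(\nabla\chi)(y/\e)+O(\e)$, so $M_\e(y)$ has a bounded inverse for small $\e$.

Thus \eqref{lowD} and \eqref{lowN} prove \eqref{estC} at every $y$ where the three functions
\[
\partial_{x_1}\partial_{x_d}G_0(0,y),\qquad\partial_{x_1}N_0(0,y),\qquad\partial_{x_1}^2N_0(0,y)
\]
and their gradients in $y$ are all nonzero. These functions are harmonic in $y\in\Omega$. None is constant, by \eqref{blow}, since their half-space counterparts are not constant. By analyticity, the exceptional points $y$ form a null set.

\emph{Step 3: the domains in {\rm(i)} and {\rm(ii)}.} Let $\Xi\ge0$ be a smooth convex function on $\R^d$ that vanishes on $B(0,1)$ and grows superlinearly. Given $\psi$, let
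\[
\Omega=\{x:\ \psi(x_1)+\Xi(x)-x_d<0\}.
\]
This set is bounded and convex. It is as smooth as $\psi$, because the defining function is convex and takes negative values, so that its gradient does not vanish on $\partial\Omega$.

For (i), take $\psi(t)=\max(t,0)^{k+1}$. Then $\ln(1/\rho_\e)=(k+1)^{-1}\ln(1/\e)$.

For (ii), define, for $t>0$,
\[
F(t)=e^{-1/t}+\sup\{\e\in(0,1/2]:\ \e^{\theta(\e)}\le t\},\qquad\sup\emptyset=0 .
\]
This function is positive, bounded and nondecreasing. Any $\e$ in the set satisfies $\e\le t$. So, for each $k$ and all small $t$, it satisfies $\theta(\e)\le1/k$ and hence $\e\le t^k$. Thus $F(t)=O(t^k)$ as $t\to0$, for every $k$.

Choose $\varrho\in C_0^\infty(2,3)$, nonnegative and of integral $1$. Define $\psi$ by $\psi=0$ on $(-\infty,0]$, $\psi'(0)=0$, and
\[
\psi''(t)=8t^{-2}\int F(t\xi)\varrho(\xi)\,d\xi\qquad(t>0).
\]
Then $\psi$ is convex and $C^\infty$, and
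\[
\psi(t)\ge\int_{t/2}^t(t-t')\,8t^{-2}F(t)\,dt'=F(t).
\]
In particular $\psi(\e^{\theta(\e)})\ge\e$ for $\e\le1/2$. Hence $\rho_\e\le\e^{\theta(\e)}$, that is, $\ln(1/\rho_\e)\ge\theta(\e)\ln(1/\e)$.
\end{proof}

\end{document}
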